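\documentclass{amsart}

\usepackage{amssymb}
\usepackage{microtype}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\mo}{\mathfrak{o}}
\newcommand{\mn}{\mathfrak{n}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ov}[1]{\overline{#1}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Bounded elements of a number field and products of subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fr\k{a}czyk, Harcos and Maga on the number of points of an ideal lattice in a box. It needs only linear algebra and Minkowski's second theorem. The three bounds of their theorem follow from one inequality with an explicit constant, and the strongest of them extends from $2$-homogeneous Galois groups to all primitive fields.
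\end{abstract}

\maketitle

\section{Introduction}

Since Minkowski's \emph{Geometrie der Zahlen} of 1896, the position of a lattice relative to a convex body has been measured by its successive minima. Let $\Lambda\subset\RR^d$ be a lattice of covolume $\det(\Lambda)$, and let $\cB\subset\RR^d$ be a symmetric convex body, meaning a compact convex set with nonempty interior such that $\cB=-\cB$. The $i$-th successive minimum $\lambda_i$ is the least $\lambda>0$ for which $\Lambda\cap\lambda\cB$ contains $i$ linearly independent vectors. Apart from basic facts about lattices and number fields, the following classical result is the only one that we use without proof.

\begin{theorem}[Minkowski, see {\cite[Ch.~VIII, Th.~V]{C}}]\label{minkowski}
The successive minima of $\Lambda$ with respect to $\cB$ satisfy
\[\frac{2^d}{d!}\det(\Lambda)\leq\lambda_1\cdots\lambda_d\vol(\cB)\leq 2^d\det(\Lambda).\]
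\end{theorem}

Our lattices come from a number field $k$ of degree $d>1$, with ring of integers $\mo$ and discriminant $\Delta$. Write $\Sigma$ for the set of embeddings $k\hookrightarrow\CC$, and $G$ for the Galois group of the normal closure of $k$, acting on $\Sigma$. This group is called $2$-homogeneous if it permutes the $2$-element subsets of $\Sigma$ transitively. We place $k$ in the space
\[k\otimes_\QQ\RR=\left\{(z_\sigma)\in\CC^\Sigma:\text{$z_{\ov\sigma}=\ov{z_\sigma}$ for all $\sigma\in\Sigma$}\right\}\]
with the Euclidean structure inherited from $\CC^\Sigma$. A nonzero ideal $\mn\subset\mo$ then becomes a lattice of covolume $|\Delta|^{1/2}[\mo:\mn]$; see \cite[Ch.~I, \S 5]{N}. By a \emph{box} we mean a set
\[\cB=\left\{(z_\sigma)\in k\otimes_\QQ\RR:\text{$|z_\sigma|\leq B_\sigma$ for all $\sigma\in\Sigma$}\right\},\qquad B_\sigma=B_{\ov\sigma}>0.\]
The constants implied by $\ll_d$, $\gg_d$, $\asymp_d$ depend on $d$ alone.

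When $\mn\cap\cB$ spans the whole space, its cardinality is comparable to the volume of $\cB$ divided by the covolume of $\mn$, by work of Blichfeldt and van der Corput (see \cite[Th.~1 \& 2]{FHM}). The main theorem of Fr\k{a}czyk, Harcos and Maga says that in all other cases the cardinality is bounded independently of $\mn$ and $\cB$.

\begin{theorem}[Fr\k{a}czyk, Harcos, Maga {\cite[Th.~3]{FHM}}]\label{fhm}
Suppose that the intersection of a nonzero ideal $\mn\subset\mo$ and a box $\cB$ spans a subspace of dimension $m<d$. Then
\begin{align}
\label{general}|\mn\cap\cB|&\ll_d|\Delta|^{\min\left(\frac{1}{2},\frac{m}{2d-2m}\right)}&&\text{for every $k$};\\
\label{homogeneous}|\mn\cap\cB|&\ll_d|\Delta|^{\frac{m}{2d-2}}&&\text{when $G$ is $2$-homogeneous}.
\end{align}
\end{theorem}

The proof in \cite{FHM}, which is the only one we know of, rests on a divisibility theorem for minors of the matrix $(\sigma(x))$, obtained prime by prime through ramification theory. Our purpose is to give a simpler proof, which involves neither primes nor minors. Let $e$ be the largest degree of a proper subfield of $k$. The field $k$ is called \emph{primitive} if $e=1$. We put
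\[s_m:=\min(m,\,d-m,\,e),\qquad 0\leq m<d.\]

\begin{theorem}\label{main}
Suppose that the intersection of a nonzero ideal $\mn\subset\mo$ and a box $\cB$ spans a subspace of dimension $m<d$. Then
\[|\mn\cap\cB|\leq 4^m|\Delta|^{\frac{m}{2d-2s_m}}.\]
\end{theorem}

This contains Theorem~\ref{fhm}. The inequalities $s_m\leq d-m$ and $s_m\leq m$ give the two exponents in \eqref{general}. For primitive $k$ we have $s_m\leq 1$, which gives the exponent in \eqref{homogeneous}. Finally, $k$ is primitive whenever $G$ is $2$-homogeneous: given a field $\QQ\subsetneq F\subsetneq k$, some pairs of distinct embeddings agree on $F$ and some do not, and $G$ cannot move a pair of the first kind to one of the second. Primitivity is a strictly weaker condition, as cyclic fields of prime degree $d\geq 5$ show.

The proof also yields an explicit form of the volume bound \cite[Cor.~2]{FHM}.

\begin{corollary}\label{volume}
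Under the hypotheses of Theorem~\ref{main}, we have
\[\vol(\cB)\leq 2^d|\Delta|^{\frac{1}{2}+\frac{m}{2d-2s_m}}[\mo:\mn].\]
\end{corollary}

With one more averaging step we recover the companion result \cite[Th.~4]{FHM}, again with primitivity in place of $2$-homogeneity. It is not needed for Theorem~\ref{main}.

\begin{theorem}\label{minima}
For $1\leq m<d$, the successive minima of a nonzero ideal $\mn\subset\mo$ with respect to the Euclidean unit ball satisfy
\[\lambda_1\cdots\lambda_m\gg_d|\Delta|^{\theta}[\mo:\mn]^{\frac{m}{d}}\qquad\text{and}\qquad
\lambda_{m+1}\cdots\lambda_d\ll_d|\Delta|^{\frac{1}{2}-\theta}[\mo:\mn]^{1-\frac{m}{d}}\]
with $\theta=\max\left(0,\frac{m}{d}-\frac{1}{2}\right)$. For primitive $k$, one may take $\theta=\frac{m(m-1)}{2d(d-1)}$.
\end{theorem}

The idea behind Theorem~\ref{main} is as follows. If $\mn\cap\cB$ is large, then $\mn$ has vectors lying deep inside $\cB$. Their products with small elements of $\mo$ still lie in $\mn\cap\cB$, hence in an $m$-dimensional subspace. The next statement limits the number of independent factors for which this can happen. So $\mo$ has few independent small elements, and by Theorem~\ref{minkowski} its discriminant is large.

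\begin{theorem}[cf.\ Hou, Leung, Xiang \cite{HLX}]\label{product}
Let $U$, $V$, $W$ be nonzero $\QQ$-subspaces of $k$ such that $UW\subset V$. If $V$ has dimension $m<d$, then
\[\dim U+\dim W\leq m+s_m.\]
\end{theorem}

This is a weak form of the linear Kneser theorem of \cite{HLX}, and we prove it directly in Section~\ref{algebraic}. The remaining proofs occupy Section~\ref{geometric}. Bounding successive minima through products of subspaces is an idea that we take from Vemulapalli~\cite{V}, who builds on unpublished work of Bhargava and Lenstra. Section~\ref{connections} describes this debt in more detail.

\section{Algebraic investigations}\label{algebraic}

In this section, all dimensions are taken over $\QQ$. The passage from $(U,W)$ to $(U',W')$ below is the linear version of Dyson's transform, as used in \cite{HLX} and \cite[\S 6]{EL}.

\begin{proof}[Proof of Theorem~\ref{product}]
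Replacing $(U,W)$ by $(wU,w^{-1}W)$ for a nonzero $w\in W$, we may assume that
\begin{equation}\label{pair}
U\neq\{0\},\qquad 1\in W,\qquad UW\subset V.
\end{equation}
Among the pairs of subspaces that satisfy \eqref{pair} and have the given value of $\dim U+\dim W$, choose one with $\dim U$ maximal. For a nonzero $u\in U$, consider
\[U':=U+uW\qquad\text{and}\qquad W':=u^{-1}(U\cap uW).\]
This pair has the same sum of dimensions. It also satisfies \eqref{pair}, because $1\in W'$, and both $UW'$ and $(uW)W'=(uW')W$ lie in $UW$. By maximality $U'=U$, that is, $uW\subset U$.

As $u$ was arbitrary, $U$ is stable under multiplication by the ring $F:=\QQ[W]$, which is a subfield of $k$. From \eqref{pair} we have $\{0\}\neq U\subset V\neq k$, so $U$ and $k/U$ are nonzero vector spaces over $F$. In particular $F\neq k$, and
\[\dim W\leq\dim F\leq\min(\dim U,\,d-\dim U,\,e).\]
Adding $\dim U$ and using $\dim U\leq m$, we get $\dim U+\dim W\leq\min(2m,\,d,\,m+e)=m+s_m$.
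\end{proof}

\section{Geometric investigations}\label{geometric}

Fix a nonzero ideal $\mn\subset\mo$ and a box $\cB$, and let $\cC$ be the box all of whose radii equal $1$. We denote by $\lambda_1\leq\dotsb\leq\lambda_d$ the successive minima of $\mn$ with respect to $\cB$, and by $\mu_1\leq\dotsb\leq\mu_d$ those of $\mo$ with respect to $\cC$. The norm of a nonzero element of $\mo$ is a nonzero integer, so $\mu_1\geq 1$. If $k$ has $r_1$ real and $r_2$ complex places, then $\vol(\cC)=2^{r_1}(2\pi)^{r_2}\geq 2^d$. Hence Theorem~\ref{minkowski} gives
\begin{equation}\label{mu}
\mu_{t+1}\cdots\mu_d\leq\mu_1\cdots\mu_d\leq|\Delta|^{1/2},\qquad 0\leq t<d.
\end{equation}

\begin{proposition}\label{gap}
For $1\leq i\leq m<d$, we have $\lambda_{m+1}\leq\lambda_i\,\mu_{m+s_m+1-i}$.
\end{proposition}

\begin{proof}
Put $j:=m+s_m+1-i$, so that $1\leq j\leq d$. Take $i$ independent elements of $\mn\cap\lambda_i\cB$ and $j$ independent elements of $\mo\cap\mu_j\cC$. Their $ij$ products lie in $\mn\cap\lambda_i\mu_j\cB$, since $\mn\mo\subset\mn$ and $\cB\cC\subset\cB$. As $i+j>m+s_m$, Theorem~\ref{product} shows that no $m$-dimensional subspace of $k$ contains all these products. So $m+1$ of them are independent.
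\end{proof}

The next bound is standard and holds for any lattice and any symmetric convex body. It goes back, up to the constant, to Betke, Henk and Wills~\cite{BHW}. We include the argument of Henk~\cite[\S 2]{H}.

\begin{proposition}\label{count}
If $\mn\cap\cB$ spans a subspace of dimension $m\geq 1$, then $|\mn\cap\cB|\leq 4^m/(\lambda_1\cdots\lambda_m)$.
\end{proposition}

\begin{proof}
Let $\|\cdot\|$ be the norm with unit ball $\cB$. Starting from $V_0:=\{0\}$, let $V_i$ be spanned by $V_{i-1}$ and a shortest vector of $\mn\setminus V_{i-1}$; that vector has norm $\lambda_i$. Since $\lambda_m\leq 1$, the span of $\mn\cap\cB$ is $V_m$. Choose a basis $b_1,\dotsc,b_m$ of the lattice $\mn\cap V_m$ such that $b_1,\dotsc,b_i$ span $V_i$ for each $i$. Let $n_i$ be the power of $2$ with $2/\lambda_i<n_i\leq 4/\lambda_i$. These are integers, and $n_m\mid n_{m-1}\mid\dotsb\mid n_1$.

Let $\Lambda$ be the lattice generated by $n_1b_1,\dotsc,n_mb_m$. A nonzero $x\in\Lambda$ lies in $V_i\setminus V_{i-1}$ for some $i$. Then $x/n_i\in\mn\setminus V_{i-1}$, whence $\|x\|\geq n_i\lambda_i>2$. Distinct points of $\mn\cap\cB$ are therefore incongruent modulo $\Lambda$, and their number is at most $[\mn\cap V_m:\Lambda]=n_1\cdots n_m\leq 4^m/(\lambda_1\cdots\lambda_m)$.
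\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $m=0$ both sides equal $1$. Let $m\geq 1$, and write $s:=s_m$. By hypothesis $\lambda_{m+1}>1$, so Proposition~\ref{gap} gives $1/\lambda_i\leq\mu_{m+s+1-i}$ for $1\leq i\leq m$. We multiply these inequalities, and then use the monotonicity of the $\mu_j$ and \eqref{mu}:
\begin{equation}\label{key}
\frac{1}{\lambda_1\cdots\lambda_m}\leq\mu_{s+1}\cdots\mu_{s+m}\leq(\mu_{s+1}\cdots\mu_d)^{\frac{m}{d-s}}\leq|\Delta|^{\frac{m}{2d-2s}}.
\end{equation}
Now Proposition~\ref{count} yields Theorem~\ref{main}, and with it Theorem~\ref{fhm}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{volume}]
As $\lambda_{m+1},\dotsc,\lambda_d$ exceed $1$, Theorem~\ref{minkowski} gives $\lambda_1\cdots\lambda_m\vol(\cB)\leq 2^d|\Delta|^{1/2}[\mo:\mn]$. For $m=0$ this is the claim, and for $m\geq 1$ we combine it with \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{minima}]
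We may work with $\cB=\cC$ instead of the Euclidean ball, as this changes each minimum by a factor of at most $\sqrt{d}$. Put $P:=\lambda_1\cdots\lambda_m$ and $Q:=\lambda_{m+1}\cdots\lambda_d$. By Theorem~\ref{minkowski},
\begin{equation}\label{PQ}
PQ\asymp_d|\Delta|^{1/2}[\mo:\mn],
\end{equation}
so it is enough to bound $P$ from below. The norm of every element of $\mn$ is divisible by $[\mo:\mn]$. Hence $\lambda_1^d\geq[\mo:\mn]$, and the exponent $\theta=0$ is admissible.

For the other two exponents, we apply Proposition~\ref{gap} with $l-1$ in place of $m$. Using $s_{l-1}\leq d-l+1$ and $s_{l-1}\leq e$ in turn, we find that
\begin{equation}\label{ratios}
\lambda_l/\lambda_i\leq\mu_{d+1-i}\qquad\text{for $i<l$},\qquad\qquad
\lambda_l/\lambda_i\leq\mu_{l+1-i}\qquad\text{for $i<l$ and primitive $k$}.
\end{equation}
We average these inequalities by a device familiar from Bayes' billiard argument. Shuffle a deck made of $m-1$ red cards, $d-m-1$ black cards and one joker. Let $a$ and $b$ be the numbers of red and black cards above the joker. The rank of the joker is uniformly distributed within any fixed set of cards containing it. Consequently,
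\[i:=m-a,\qquad l:=m+1+b,\qquad l+1-i=a+b+2\]
are uniformly distributed on $\{1,\dotsc,m\}$, $\{m+1,\dotsc,d\}$, $\{2,\dotsc,d\}$, respectively. Taking the expectation of the logarithms in \eqref{ratios} and using \eqref{mu}, we obtain
\[Q^{\frac{1}{d-m}}P^{-\frac{1}{m}}\leq(\mu_{t+1}\cdots\mu_d)^{\frac{1}{d-t}}\leq|\Delta|^{\frac{1}{2d-2t}}\]
for $t=d-m$, and also for $t=1$ when $k$ is primitive. Thus $PQ\leq P^{\frac{d}{m}}|\Delta|^{\frac{d-m}{2d-2t}}$, and \eqref{PQ} gives
\[P\gg_d|\Delta|^{\frac{m(m-t)}{2d(d-t)}}[\mo:\mn]^{\frac{m}{d}}.\]
The exponent of $|\Delta|$ equals $\frac{m}{d}-\frac{1}{2}$ for $t=d-m$, and $\frac{m(m-1)}{2d(d-1)}$ for $t=1$.
\end{proof}

\section{Connections to the work of Vemulapalli~\cite{V} and Fr\k{a}czyk et al.~\cite{FHM}}\label{connections}

Inequalities like Proposition~\ref{gap} are known for the Euclidean norm. For $\mn=\mo$ and $m=d-1$, they appear in the work of Peikert and Rosen~\cite{PR} and of Bhargava et al.~\cite{B}. For primitive fields, they are due to Bhargava and Lenstra, and they are recorded in \cite[Th.~1.1]{V}. Vemulapalli \cite[Th.~1.2]{V} treats arbitrary fields by means of a strengthened linear Kneser theorem. Our proof of Proposition~\ref{gap} follows that of her \cite[Prop.~1.3]{V}, with the remark that $\mn$ may be measured by any box as long as $\mo$ is measured by $\cC$. What we add is the formulation in terms of $s_m$, for which the elementary Theorem~\ref{product} suffices, and the deduction of Theorems~\ref{main} and \ref{minima}. In particular, the single line \eqref{key} accounts for all cases of Theorem~\ref{fhm}.

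The argument in \cite{FHM} takes a different route. There, the minors of $(\sigma(x))$ are estimated $p$-adically by row and column reduction along inertial equivalence classes of embeddings. The estimates are averaged over $G$, and the tame discriminant is compared with $\Delta$. The points of $\mn\cap\cB$ are then counted in coordinate projections by Blichfeldt's upper bound, and the result is played against van der Corput's lower bound. None of these steps is needed here. On the other hand, that route also establishes the divisibility statements \cite[Th.~5 \& 6]{FHM}, about which our method says nothing.

Because it avoids ramification theory, the proof of Theorem~\ref{main} never uses that $\mo$ is the maximal order. It applies unchanged to any order $\mo\subset k$, with $\Delta$ its discriminant, and to any lattice $\mn\subset k$ of rank $d$ with $\mn\mo\subset\mn$.

\end{document}
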